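# Recovering the Defect Distribution of the Single-Molecule Magnet Mn₁₂ from Its Electron Paramagnetic Resonance Line Shapes: An Exact Treatment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that single-crystal electron paramagnetic resonance (EPR) line shapes, with the field along the $c$ axis only, determine the distribution of defect-induced anisotropy. Consider a spin $S\ge2$ with a random second-order anisotropy tensor, a fixed axial fourth-order term, and an unknown, independent $g$-strain. Its absorption in any window of frequency, field, and temperature fixes the joint distribution of $D$, $E$, the easy-axis tilt angle, and the tilt direction relative to the rhombic axes. Within broad known ranges, the form and correlations of this distribution are arbitrary, and an exact recursion gives every moment. With a tetragonal term included, the joint distribution of the axial, tilt, and rhombic amplitudes is still determined. For uniaxial molecules, the tilts may be of any size and $g$ may be correlated with both $D$ and the tilt. At zero temperature, in contrast, different distributions of three correlated parameters can have identical spectra.

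## I. Introduction

The molecular magnet Mn₁₂-acetate has a ground-state spin $S=10$ and, in an ideal tetragonal crystal, an easy axis along $c$. In real crystals the anisotropy varies from molecule to molecule. This variation broadens the EPR lines and supplies transverse terms that drive magnetization tunneling.

Park, Dalal, and Rikvold [1] predicted that random tilts of the easy axes make the $c$-axis EPR lines asymmetric. They used second-order perturbation theory and independent Gaussian distributions of the tilt angle $\theta$, the uniaxial parameter $D$, and the $g$-factor. They proposed estimating the width of the tilt distribution from the asymmetry.

The actual disorder is more complicated. Solvent molecules also produce a rhombic term $E$ [2,3], and hard-plane EPR indicates tilts of up to $1.7^\circ$ that are correlated with it [4]. Calculations give much smaller tilts [2,5], and the simulations of Ref. [4] were reported to be rather insensitive to the shape of the tilt distribution. Asymmetric lines can also arise from the distribution of zero-field frequencies alone [6]. One must therefore ask whether the spectra can distinguish all these effects.

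In this paper we answer that question for the single-spin model. The $c$-axis spectra determine a joint distribution of four anisotropy parameters, although only three variables are scanned. The extra information comes from the thermal populations of the two potential wells.

Distributions have long been extracted from magnetic resonance spectra numerically, by parametric fits [7] or by more flexible inversions for zero-field splittings [8], orientations [9], and nuclear tensors [10]. For lattice Hamiltonians, moments of quenched couplings have recently been related to high-temperature moments of the structure factor [11]. We know of no earlier proof that EPR spectra determine a correlated distribution of anisotropies and tilts. Our treatment has the following features. (a) It uses the exact levels, intensities, and populations, including forbidden and overlapping lines. (b) It assumes no functional form for the distribution, so it covers discrete solvent variants as well as continuous strain. (c) It requires no rotation of the crystal. (d) It also identifies data from which recovery is impossible.

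Section II defines the model. Section III treats the resonant fields and the high-field levels, and Sec. IV reconstructs the distribution functions. Section V discusses the scope of the results. Two proofs are given in the Appendices.

## II. Model

Let $a,b,c$ label the crystal axes and $x,y,z$ the principal axes of the second-order anisotropy of one molecule. With the field $B$ along $c$, we take

$$
\mathcal H=-bS_c-DS_z^2+E(S_x^2-S_y^2)-KS_c^4+C(S_+^4+S_-^4), \tag{1}
$$

where $b=g\mu_BB$, $S_\pm=S_a\pm iS_b$, and $S\ge2$. The fourth-order constants $K\ge0$ and $C$ belong to the ideal crystal and are known. Defects make $g$ and the second-order tensor random. The model of Ref. [1] is the case $E=K=C=0$ with $D>0$, which we call the uniaxial model.

In the crystal frame the second-order part is, up to a constant,

$$
-D_cS_c^2+\tfrac12\left(\alpha\{S_+,S_c\}+\gamma S_+^2+\text{h.c.}\right), \tag{2}
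$$

with $D_c$ real and $\alpha,\gamma$ complex. To first order in $\theta$ and $E/D$, we have $D_c=D$, $|\alpha|=D\theta$, and $|\gamma|=|E|$.

A rotation about $c$ sends $(\alpha,\gamma)$ to $(e^{i\phi}\alpha,e^{2i\phi}\gamma)$, and reflection in the $ac$ plane conjugates both. Up to these operations, the tensor is specified by $D_c$ and

$$
I_1=|\alpha|^2,\qquad I_2=|\gamma|^2,\qquad I_3=\mathrm{Re}(\alpha^2\gamma^*). \tag{3}
$$

These four numbers thus fix $D$, $E$, $\theta$, and the tilt direction relative to the rhombic axes, up to symmetry.

Every polynomial in $\alpha,\gamma,\alpha^*,\gamma^*$ that is invariant under both operations is a polynomial in $I_1,I_2,I_3$. Indeed, it is a combination of terms $I_1^pI_2^q\,\mathrm{Re}[(\alpha^2\gamma^*)^s]$, and $|\alpha^2\gamma^*|^2=I_1^2I_2$. For $E=0$, with $\sigma=D\sin^2\theta$,

$$
D_c=D-\tfrac32\sigma,\qquad I_1=\sigma\left(D_c+\tfrac12\sigma\right),\qquad I_2=\tfrac14\sigma^2 . \tag{4}
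$$

We assume throughout that the random parameters lie in a known compact set, with

$$
0<g_-\le g\le g_+<2g_- . \tag{5}
$$

For our first result we also assume

$$
0<D_-\le D_c\le D_+<2D_- . \tag{6}
$$

These conditions are mild for Mn₁₂. With the relative widths used in Ref. [1], 0.8% for $g$ and 2% for $D$, the limits can lie more than ten standard deviations from the mean.

Let $\mathcal E_0\le\dots\le\mathcal E_{2S}$ be the exact levels, $\Delta_j=\mathcal E_j-\mathcal E_0$, and $\rho_j$ the equilibrium populations at $\beta=1/k_BT$. For microwaves polarized perpendicular to $c$, averaged over that plane, the line strengths are

$$
w_{jl}=|\langle l|S_a|j\rangle|^2+|\langle l|S_b|j\rangle|^2 .
$$

Apart from a known factor, the absorption per molecule at photon energy $\omega=h\nu$ is

$$
\mathcal A(\omega,B,T)=\Big\langle g^2\sum_{j<l}(\rho_j-\rho_l)\,w_{jl}\big[L(\omega-\Delta_l+\Delta_j)-L(\omega+\Delta_l-\Delta_j)\big]\Big\rangle . \tag{7}
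$$

The brackets denote the disorder average, and $L$ is a normalized Lorentzian of known constant half-width $\Gamma>0$. As in Ref. [1], intermolecular interactions are omitted.

A *window* means any nonempty open set of positive $(\omega,B,T)$. When $C=0$, the levels and strengths are unchanged by the rotations and reflection above. The spectra then depend on the tensor only through $(D_c,I_1,I_2,I_3)$.

## III. Resonant fields

We first consider the direction of the asymmetry in the uniaxial model. Put $R=S(S+1)$. An operator $O$ of spherical rank $k$ satisfies $\sum_e[S_e,[S_e,O]]=k(k+1)O$, with $e=x,y,z$. The double-commutator sum rule therefore gives

$$
\sum_e\sum_{l\ge1}\Delta_l\,|\langle l|S_e|0\rangle|^2=\langle0|\,bS_c+D(3S_z^2-R)\,|0\rangle\le S\,[\,b+(2S-1)D\,].
$$

The same sum without $\Delta_l$ equals $R-|\langle0|\mathbf S|0\rangle|^2$, which is at least $S$. Hence, for $b>0$,

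$$
\Delta_1\le b+(2S-1)D . \tag{8}
$$

Equality requires a state fully polarized along $c$ that also has $\langle0|S_z^2|0\rangle=S^2$. This is impossible for $0<\theta\le\pi/2$. At fixed $D$ and $g$, any resonance between the two lowest levels of a tilted molecule must thus satisfy $g\mu_BB>h\nu-(2S-1)D$. The tail of this line lies entirely on the high-field side, however large the tilts.

For the other lines we use second order in $\theta$, away from level crossings. Consider the levels $M$ and $M-1$, and put $n=2M-1$. Let $\Omega=h\nu$ for the transition $M\to M-1$ and $\Omega=-h\nu$ for $M-1\to M$. The untilted resonance is at $b_0=\Omega-nD>0$. A tilt changes $\mathcal E(M-1)-\mathcal E(M)$ by

$$
-\frac{b_0\theta^2}{2}+\frac{b_0^2\theta^2}{4}\left[\frac{2f}{\Omega}-\frac{f+n-1}{\Omega-2D}-\frac{f-n-1}{\Omega+2D}\right],
$$

where $f=[(2S+1)^2-n^2]/4$. This is the expression of Ref. [1]. Combining the fractions gives

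$$
b_{\rm res}-b_0=\frac{b_0\theta^2}{2}\left[1-\frac{b_0\,[\,b_0^2-(2S+1)^2D^2\,]}{\Omega\,(\Omega^2-4D^2)}\right]+O(\theta^4). \tag{9}
$$

Let $h\nu>2D$. In the lower well ($n\ge1$) we have $b_0<\Omega$, so the shift is positive. In the upper well it has the sign of

$$
3|n|\omega^2+[(2S+1)^2-4-3n^2]D\omega-|n|\,[(2S+1)^2-n^2]D^2 .
$$

For $|n|>2$ this quadratic is negative at $\omega=2D$ and positive at the zero-field energy $\omega=|n|D$. The low-field tail found in Ref. [1] therefore reverses exactly once in between. For $-S\to-S+1$ the quadratic equals $(2S-1)(\omega+2D)(3\omega-4SD)$. The reversal is then at $h\nu=4SD/3$, or about 153 GHz for $S=10$ and $D/k_B=0.55$ K.

Next we expand the levels of Eq. (1) in $\varepsilon=1/b$, first with $C=0$. Write $\mathcal H=-bS_c+V$, and let $\mathcal E(m)$ be the level connected to $S_c=m$. The spectrum of $S_c$ is simple and $V$ is bounded. The series for the levels and strengths therefore converge for small $|\varepsilon|$, uniformly in the disorder.

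With $\ell_m^2=R-m(m+1)$, the off-diagonal elements are

$$
V_{m+1,m}=\tfrac12\alpha(2m+1)\ell_m,\qquad V_{m+2,m}=\tfrac12\gamma\,\ell_m\ell_{m+1}.
$$

The second-order energy is $\varepsilon\sum_{m'\ne m}|V_{m'm}|^2/(m'-m)$. Evaluating it gives

$$
\mathcal E(m)+bm+Km^4=\text{const}-D_cm^2+\varepsilon\,(um+vm^3)+\varepsilon^2e_3(m)+\cdots, \tag{10}
$$

$$
u=\tfrac12[(4R-1)I_1-(2R-1)I_2],\qquad v=I_2-4I_1 .
$$

These relations can be inverted:

$$
I_1=-\frac{2u+(2R-1)v}{4R-3},\qquad I_2=v+4I_1 . \tag{11}
$$

The invariant $I_3$ first appears in third order, through closed paths on three consecutive values of $m$. For the triple centered on $m$, the matrix-element products for the two orientations add to $I_3\tau(m)/4$, where

$$
\tau(m)=(4m^2-1)\,[(R-m^2)^2-m^2].
$$

This polynomial vanishes at $m=\pm S$ and $\pm(S+1)$, so no boundary corrections are needed. The energy denominator is $2b^2$ for a level at either end of a triple and $-b^2$ for the middle level. The part of $e_3$ containing $I_3$ is therefore

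$$
\tfrac18I_3\,[\tau(m+1)-2\tau(m)+\tau(m-1)]=I_3\left[15m^4+\left(\tfrac{15}2-12R\right)m^2+\text{const}\right]. \tag{12}
$$

The methods of this section are standard. Equation (8) is a single-mode estimate of Feynman's type [12]. For $E=0$, the second-order term of Eq. (10) reproduces the classical high-field formula quoted in the Appendix of Ref. [1]. That paper found the truncated series inaccurate for Mn₁₂ at ordinary fields. Below we use the whole convergent series, so no truncation error arises.

## IV. Distribution functions for the defect parameters

**Result 1.** *Assume Eqs. (5) and (6), and let $g$ be independent of the anisotropy tensor. If $C=0$, the absorption in any window determines the distribution of $g$ and the joint distribution of $(D_c,I_1,I_2,I_3)$. For any known $C$, it determines the distribution of $g$ and the joint distribution of $(D_c,I_1,I_2)$.*

For $C=0$ this is all the information that symmetry permits. The reconstruction has five steps.

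*Step 1: Extension of the data.* Let $\rho$ be the equilibrium density matrix and $\mathcal L=[\mathcal H,\,\cdot\,]$. Equation (7) is a linear combination of averages of

$$
g^2\,\mathrm{Tr}\{\rho\,S_e\,(\pm\omega\pm i\Gamma-\mathcal L)^{-1}S_e\},\qquad e=a,b .
$$

The spectrum of $\mathcal L$ is real and the disorder is bounded. Hence $\mathcal A$ is real analytic in $(\omega,B,\beta)$, and its values in one window fix it everywhere.

Fourier transformation in $\omega$ removes the Lorentzian. We divide the remaining spectrum at $\omega>0$ by $1-e^{-\beta\omega}$ and obtain

$$
J(\omega,B,\beta)=\Big\langle g^2\sum_{j<l}\rho_j\,w_{jl}\,\delta(\omega-\Delta_l+\Delta_j)\Big\rangle . \tag{13}
$$

*Step 2: Resolution by activation energy.* Take $B$ large. By Eq. (10), uniformly in the disorder,

$$
\Delta_j=jb+a_j+O(1/b),\qquad a_j=D_c[S^2-(S-j)^2]+K[S^4-(S-j)^4]. \tag{14}
$$

This also holds for $C\neq0$, since that term has no diagonal elements. For large $\beta$ the populations have the absolutely convergent expansion

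$$
\rho_j=\frac{e^{-\beta\Delta_j}}{1+\sum_{i\ge1}e^{-\beta\Delta_i}}=\sum_{\mathbf n}c_{\mathbf n}\,e^{-\beta(\Delta_j+\mathbf n\cdot\boldsymbol\Delta)},\qquad c_{\mathbf n}=\frac{(-1)^{|\mathbf n|}\,|\mathbf n|!}{\prod_in_i!}.
$$

Here $\mathbf n=(n_1,\dots,n_{2S})$ has nonnegative integer entries and $|\mathbf n|=\sum_in_i$. Thus $J=\int e^{-\beta U}\mu(\omega,U)\,dU$, where

$$
\mu(\omega,U)=\sum_{j<l}\sum_{\mathbf n}c_{\mathbf n}\big\langle g^2w_{jl}\,\delta(\omega-\Delta_l+\Delta_j)\,\delta(U-\Delta_j-\mathbf n\cdot\boldsymbol\Delta)\big\rangle . \tag{15}
$$

Uniqueness of the Laplace transform shows that the data determine this signed measure.

Let $\mu_N$ be the finite part of Eq. (15) with $l=j+1$ and $j+\sum_i i\,n_i=N$. Terms with $l=j+1$ have $\omega\le g_+\mu_BB+O(1)$, while all others have $\omega\ge2g_-\mu_BB-O(1)$. By Eq. (5) these ranges are disjoint at large $B$.

On the support of $\mu_{N'}$ we have $U/\omega=N'[1+O(1/B)]$, with an error constant independent of $N'$. For each fixed $N$ and all sufficiently large $B$, the further condition $|U/\omega-N|<1/2$ therefore isolates $\mu_N$ exactly.

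*Step 3: Removal of the $g$-strain.* The measure $\mu_0$ contains only the ground-state line. As $B\to\infty$, we have $w_{01}\to S$ and $\Delta_1/\mu_BB\to g$. The rescaled line converges to $Sg^2P_g(dg)$, which gives the distribution $P_g$ of $g$.

Let $\bar\mu_N$ be the analog of $\mu_N$ at a fixed value of $b$, averaged over the tensor alone and without the factor $g^2$. Each of its moments in $(\omega,U)$ is a Laurent series $\sum_rF_rb^r$. All these series converge above one common value of $b$. By independence, the corresponding moment of $\mu_N$ is

$$
\sum_rF_r\,\langle g^{r+2}\rangle\,(\mu_BB)^r .
$$

The factors $\langle g^{r+2}\rangle$ are known and positive, so every $F_r$ is determined. A compactly supported measure is fixed by its moments. We therefore know $\bar\mu_N$ for all large $b$.

*Step 4: Joint moments of three levels.* Level $2S$ is the state $m=-S$, which at low field is the bottom of the opposite well. By Eq. (14),

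$$
a_{2S}=0,\qquad a_i\ge a_1\quad(1\le i\le2S-1).
$$

By Eq. (6) and $K\ge0$, $a_1$ lies in a known interval $[a_-,a_+]$ with $a_+<2a_-$.

Choose $N=2Sk+1$, with $k=0,1,2,\dots$. In each term of $\bar\mu_N$, the energy $U$ is a sum of gaps $\Delta_i$ whose indices add to $N$. At least one index must lie in $1,\dots,2S-1$.

If two or more do, then $U-Nb\ge2a_--O(1/b)$. If exactly one does, it must equal 1. In that case $U=\Delta_1+k\Delta_{2S}$ and $U-Nb\le a_++O(1/b)$. At fixed $k$ and large $b$, the two cases have disjoint supports.

Only two terms belong to the second case. One is on the line $0\to1$ and has $U-\omega-2Skb=O(1/b)$. The other is on the line $1\to2$ and has

$$
U-\omega-2Skb=2a_1-a_2+O(1/b)\ge2D_--O(1/b).
$$

These two are also disjoint. We have thus isolated

$$
(-1)^k\big\langle w_{12}\,\delta(\omega-\Delta_2+\Delta_1)\,\delta(U-\Delta_1-k\Delta_{2S})\big\rangle . \tag{16}
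$$

Its moments give $\langle w_{12}(\Delta_2-\Delta_1)^p(\Delta_1+k\Delta_{2S})^q\rangle$. This is a polynomial of degree $q$ in $k$, so the values $k=0,\dots,q$ give all its coefficients. Recovering a joint distribution from linear projections in this way is the idea of Cramér and Wold [13]. Consequently,

$$
\big\langle w_{12}\,F(\Delta_1,\Delta_2,\Delta_{2S})\big\rangle \tag{17}
$$

is known for every polynomial $F$ and all sufficiently large $b$.

*Step 5: Recursion for the anisotropy moments.* Let $C=0$. Interpolate the left side of Eq. (10) at $m=S,\,S-1,\,S-2,\,-S$ by a cubic $c_0+c_1m+c_2m^2+c_3m^3$. At each $b$, the coefficients $c_1,c_2,c_3$ are known affine functions of $\Delta_1,\Delta_2,\Delta_{2S}$.

The cubic that interpolates $m^4$ has leading coefficient equal to the sum of the nodes, which is $2S-3$. Equations (10) and (12) then give

$$
X\equiv-c_2=D_c+O(\varepsilon^2),
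$$

$$
Z\equiv bc_3=v+\varepsilon(\kappa I_3+\cdots)+O(\varepsilon^2),\qquad\kappa=15(2S-3)\ne0,
$$

$$
bc_1=u+\varepsilon(\kappa'I_3+\cdots)+O(\varepsilon^2).
$$

The dots are free of $I_3$. The number $\kappa'$ is the coefficient of $m$ in the cubic that interpolates the last bracket of Eq. (12). Set $Y=bc_1-(\kappa'/\kappa)Z$. Its leading term is $\tilde u=u-(\kappa'/\kappa)v$, and its first-order term is free of $I_3$.

We must also control all higher orders. The coefficient of $\varepsilon^k$ in $w_{12}$, $X$, $Y$, or $Z$ is an invariant polynomial. Its degree in $\alpha,\gamma,\alpha^*,\gamma^*$ is at most $k$, $k+1$, $k+2$, or $k+2$, respectively. Since $I_3$ is cubic, for $k\ge1$ each such coefficient has degree less than $k$ in $I_3$. The only exception is the term $\varepsilon\kappa I_3$ in $Z$.

At $\varepsilon=0$ we have $w_{12}=2S-1$. Writing $[\varepsilon^s]$ for the coefficient of $\varepsilon^s$, we conclude that

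$$
[\varepsilon^s]\big\langle w_{12}X^pY^qZ^{r+s}\big\rangle=(2S-1)\binom{r+s}{s}\kappa^s\,\big\langle D_c^p\,\tilde u^q\,v^r\,I_3^s\big\rangle+\langle Q_{pqrs}\rangle . \tag{18}
$$

Here $Q_{pqrs}$ is a polynomial in $(D_c,\tilde u,v,I_3)$ of degree less than $s$ in $I_3$, and $Q_{pqr0}=0$. Its coefficients follow from finitely many orders of perturbation theory and do not depend on the disorder distribution.

The left side of Eq. (18) is known by Eq. (17). The case $s=0$ gives every joint moment of $(D_c,\tilde u,v)$, and hence of $(D_c,I_1,I_2)$ by Eq. (11). Induction on $s$ then gives every moment that contains $I_3$. These moments determine the distribution because its support is compact.

Finally let $C\ne0$. Steps 1–4 are unchanged. The tetragonal term connects $m$ only to $m\pm4$, so in second order it does not interfere with $\alpha$ or $\gamma$. It adds to Eq. (10) a known term proportional to $\varepsilon C^2$, which we subtract before interpolating. Then $(X,Y,Z)\to(D_c,\tilde u,v)$ as before, and Eq. (18) holds for $s=0$. This completes the proof of Result 1.

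For the uniaxial model we can remove both the independence of $g$ and Eq. (6).

**Result 2.** *In the uniaxial model, allow all tilts $0\le\theta\le\pi/2$. The absorption in any window determines the joint distribution of $(g,D,\theta)$, whatever its correlations. If $g$ is known to be independent of $(D,\theta)$, the $T=0$ absorption on any open set of positive $(\omega,B)$ suffices.*

The proof is in Appendix A. The first statement removes the small-angle, Gaussian, and independence assumptions of Ref. [1]. The next result, proved in Appendix B, shows that thermal excitation is essential to it and to Result 1.

**Result 3.** *Let $K=C=0$ and $T=0$. Take as parameters either $(g,D,\theta)$ with $E=0$, or $(D,E,\theta)$ with $g$ fixed, $E<0$, and $c$ in the $xz$ plane. In every open parameter box with $g,D>0$ and $0<\theta<\pi/2$, there are two different smooth probability densities whose absorption agrees at all frequencies and all $B>0$.*

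The second family has its hard axis perpendicular to the tilt plane, which is the geometry inferred in Ref. [4].

## V. Discussion and Conclusions

The mechanism behind Result 1 can be read from Eq. (16). The population of the first excited level contains the contribution

$$
\frac{e^{-\beta\Delta_1}}{1+e^{-\beta\Delta_{2S}}},
$$

whose denominator describes the sharing of population between $m=S$ and $m=-S$. Each molecule has its own denominator. Expanding it produces all the activation energies $\Delta_1+k\Delta_{2S}$, so the temperature dependence correlates three gaps of the same molecule. The field dependence supplies the fourth variable.

It follows that a skewed distribution of $D$, a distribution of tilts, and rhombic disorder cannot imitate one another throughout a window, even if they do so for a single trace.

The recovery is also continuous in the data. Fix a window, the parameter ranges, and a tolerance in any metric for weak convergence of the recovered distributions. The pairs of admissible distributions that differ by at least this tolerance form a compact set. By Result 1, each pair is distinguished at some point of the window, and so are all nearby pairs. A finite subcover then gives finitely many measurement points and a positive error level that guarantee the chosen tolerance.

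This argument gives no rate. Analytic continuation and Laplace inversion are ill conditioned, and we have not tested the reconstruction on simulated or measured spectra. In practice one would fit Eq. (7) directly over a grid of parameters. Our results show that such a fit has a unique target when frequency, field, and temperature are all varied.

The measurements must be made in thermal equilibrium, above the blocking temperature. Dipolar and hyperfine fields, excited spin multiplets, and level-dependent lifetimes lie outside the model. Within the model, we have not settled the recovery of $I_3$ for $C\ne0$, or of a general rhombic tensor correlated with $g$.

In summary, $c$-axis line shapes carry much more than the width of a tilt distribution. Under the stated conditions they determine the joint distribution of the axial, tilt, and rombic amplitudes for the Mn₁₂ Hamiltonian (1). When the ideal crystal field is axial, they determine the distribution of the whole second-order tensor up to symmetry.

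## Appendix A: Correlated $g$-strain and zero-temperature recovery

We use the local uniqueness theorem for analytic Radon transforms of Mazzucchelli, Salo, and Tzou (Ref. [14], Sec. 1.3.3), which extends work of Boman and Quinto [15]. In the form needed here it reads as follows.

*Let $\varphi(\mathbf q,\xi)$ and $w(\mathbf q,\xi)\ne0$ be real analytic for $\mathbf q$ in an open set $\mathcal O\subset\mathbb R^d$ and $\xi$ near $0\in\mathbb R^{d-1}$. Suppose that, for each $\xi$, the map $\mathbf q\mapsto(\varphi,\nabla_\xi\varphi)$ is injective with nonzero Jacobian. Let $f$ be a distribution with compact support in $\mathcal O$ such that*

$$
\int w\,\delta(t-\varphi)\,f\,d\mathbf q=0
$$

*for all $t$ and all small $\xi$. If $f$ vanishes near $\mathbf q_0$ on one side of the level surface of $\varphi(\cdot,0)$ through $\mathbf q_0$, then $f$ vanishes near $\mathbf q_0$.*

Any such $f$ is zero. Otherwise we could take $\mathbf q_0$ to maximize $\varphi(\cdot,0)$ on its support and reach a contradiction. It suffices to check the hypotheses at $\xi=0$, since by compactness they persist for small $\xi$ on a smaller neighborhood of the support.

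We take $f$ to be the difference of two disorder distributions with equal spectra, and use the coordinates $(D_c,\sigma)$ of Eq. (4). We may choose $\alpha$ real and $\gamma=-\sigma/2$. A rotation by $\pi$ about $c$ shows that the levels and strengths are even in $\alpha$. Since $\alpha^2=\sigma(D_c+\sigma/2)$, their high-field series are analytic in $(D_c,\sigma)$, including across $\theta=0$ and $\theta=\pi/2$.

For the first statement of Result 2, note that Steps 1 and 2 used neither independence nor Eq. (6). The measure $\mu_1$ has two terms. One is minus the ground-state line placed on $U=\omega$, and is known from $\mu_0$. Removing it leaves the joint distribution of $(\Delta_1,\Delta_2)$ weighted by $w=g^2w_{12}$.

Put $\eta=1/\mu_BB$, $\xi=(\lambda,\eta)$, and $\mathbf q=(g,D_c,\sigma)$, and choose

$$
\varphi=\Delta_1-\tfrac12\Delta_2+\lambda\eta\Delta_1 .
$$

Every moment $\int w\varphi^kf\,d\mathbf q$ vanishes for small $\eta>0$, and by analyticity for small $\eta$ of either sign. The Radon transform of $f$ therefore vanishes. At $\xi=0$, Eqs. (4) and (10) give

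$$
(\varphi,\ \partial_\lambda\varphi,\ \partial_\eta\varphi)=\left(D_c,\ g,\ \frac{3(S-1)}{g}\left[4D_c\sigma+\tfrac74\sigma^2\right]\right).
$$

The $\sigma$-derivative of the bracket is $4D_c+\tfrac72\sigma=4D-\tfrac52\sigma$. It is positive on an open half-plane that contains all physical values $0\le\sigma\le D$ with $D>0$. The map is therefore injective with nonzero Jacobian, and $f=0$.

For the second statement, the ground state is nondegenerate for every $b>0$. This is immediate for $\theta=0$. For $\theta>0$ it holds because $\mathcal H$ is an irreducible tridiagonal matrix in the molecular frame. The $T=0$ absorption is thus analytic in $\omega$ and $B>0$.

The frequency cut of Step 2 isolates the ground-state line, and Step 3 determines and removes the $g$-strain. We now take $\mathbf q=(D_c,\sigma)$, $\xi=\varepsilon$, $w=w_{01}$, and

$$
\varphi=\frac{\Delta_1-b}{2S-1}=D_c+\frac\varepsilon2\big[(10S-9)I_1-(2S-3)I_2\big]+O(\varepsilon^2).
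$$

The $\sigma$-derivative of the bracket is the linear function $(10S-9)(D_c+\sigma)-(2S-3)\sigma/2$. It is positive at all physical values, because $D_c+\sigma=D-\sigma/2\ge D/2\ge\sigma/2$. The theorem again gives $f=0$.

## Appendix B: Different distributions with identical zero-temperature spectra

We use a dimension count of the kind familiar from the theory of holonomic functions [16]. Let $\mathbf q\in\mathbb R^3$ be the parameters of either family in Result 3, with $\theta$ replaced by $\tan(\theta/2)$.

In the molecular frame, $S_c=\cos\theta\,S_z+\sin\theta\,S_x$. The matrices $\mathcal H$, $S_a$, and $S_b$ are then rational in $\mathbf q$. For $B>0$, $\mathcal H$ is irreducible with nonpositive off-diagonal elements. By the Perron–Frobenius theorem its ground state is simple, and hence smooth in $\mathbf q$.

For nonreal $\zeta$ define

$$
G(\zeta,B;\mathbf q)=g^2\sum_{e=a,b}\langle0|S_e(\zeta+\mathcal E_0-\mathcal H)^{-1}S_e|0\rangle .
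$$

The $T=0$ absorption is $-\pi^{-1}\,\mathrm{Im}\langle G(\omega+i\Gamma)-G(-\omega+i\Gamma)\rangle$.

Let $\chi(\lambda)=\det(\lambda-\mathcal H)$. The ground-state projector is $\mathrm{adj}(\mathcal E_0-\mathcal H)/\chi'(\mathcal E_0)$. Thus $G$ is a polynomial in $(\zeta,B,\mathcal E_0)$, with coefficients in the field $\mathbb R(\mathbf q)$ of rational functions, divided by

$$
Q=\chi'(\mathcal E_0)\,\chi(\zeta+\mathcal E_0).
$$

Moreover, $\partial_{q_i}\mathcal E_0=-(\partial_{q_i}\chi)(\mathcal E_0)/\chi'(\mathcal E_0)$. By induction, every $\mathbf q$-derivative of $G$ of order at most $r$ has the form $P/Q^{2r+1}$, where $P$ is a polynomial of the same type and of degree $O(r)$.

The relation $\chi(\mathcal E_0)=0$ is monic in $\mathcal E_0$ and has total degree $2S+1$ in $(\mathcal E_0,B)$. It reduces the degree of $P$ in $\mathcal E_0$ to at most $2S$ without raising the total degree. All the numerators therefore lie in a space of dimension $O(r^2)$ over $\mathbb R(\mathbf q)$.

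There are $\binom{r+3}{3}-1$ derivatives of orders $1$ through $r$, so for large $r$ they are linearly dependent. Clearing denominators gives a nonzero differential operator $\mathcal D$ in $\mathbf q$ with

$$
\mathcal DG=0,\qquad\mathcal D1=0 .
$$

Its coefficients are real polynomials in $\mathbf q$, independent of $\zeta$ and $B$.

The formal adjoint $\mathcal D^\dagger$ is nonzero on every open set. We can thus choose a smooth real function $\psi$, compactly supported in the given box, with $f=\mathcal D^\dagger\psi\neq0$. Integration by parts gives

$$
\int f\,d\mathbf q=0,\qquad\int fG\,d\mathbf q=0
$$

for all nonreal $\zeta$ and all $B>0$. Let $P_0$ be a smooth probability density in the box that is positive on the support of $\psi$. For small $t>0$, the functions $P_0\pm tf$ are distinct probability densities with identical spectra.
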